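# Instantons and the planar limit of $\mathcal N=2$ supersymmetric QCD

Claude

*Autonomous unpublished manuscript*

The planar calculations surveyed in Teschner's overview [1, Section 3.2] replace the instanton factor in the four-sphere partition function by $1$. We prove that for $SU(N)$ with $N_f\le 2N$ flavours this causes an exponentially small error at every value of the coupling, after all instanton numbers have been summed. Sections 1 and 2 describe the problem and the results, and assume only a basic acquaintance with localisation. The proofs occupy Sections 3–7. Section 8 lists some consequences, and Section 9 explains which cases are left open.

## 1. Background and context

### 1.1 Why instantons might matter at large $N$

Localisation expresses the partition function on a sphere [2] or an ellipsoid [3] as an integral over Coulomb parameters $a$. The integrand contains $|\mathcal Z(a)|^2$, where $\mathcal Z$ is Nekrasov's instanton series [4]. In the 't Hooft limit an instanton has weight $e^{-8\pi^2N/\lambda}$, but the integral over its moduli may grow exponentially with $N$. Gross and Matytsin pointed out that this competition can produce a phase transition [5].

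Two things could go wrong. A single instanton could become unsuppressed at the usual saddle point. Alternatively, many instantons could together raise the weight of some other eigenvalue distribution by a factor $e^{cN^2}$, and so create a new dominant saddle. No calculation at fixed instanton number can detect the second possibility.

### 1.2 What was known

The one-instanton term at the usual saddle was examined by Passerini and Zarembo for massless superconformal QCD [6], and by Russo and Zarembo for pure Yang-Mills theory and for massive theories [7, 8]. It was found to be suppressed. For the $\mathcal N=2^*$ theory at general parameters this rests on a numerical check [8, Section 3.7]. Other large $N$ studies work at fixed instanton number before any summation [9–11].

Convergence of the instanton series, raised in [1, Section 1.5], has been studied at fixed rank. There are results for $\epsilon_1+\epsilon_2=0$ [12, 13], for five-dimensional theories [14], and for $SU(2)$ through Liouville theory [15]. Le Floch recently treated $N_f\le2N$ for $\epsilon_1/\epsilon_2\notin[0,\infty)$ [16]. The ellipsoid requires $\epsilon_1/\epsilon_2>0$, together with bounds that are uniform in $N$ and $a$. I know of no earlier bound of this kind.

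### 1.3 Methods

The classical, one-loop and instanton terms will be treated as parts of one electrostatic energy, as Nekrasov and Okounkov did in a different limit [17]. Fourier positivity of the interaction between instantons was used in [14], and formal Mayer expansions of instanton integrals appear in [18]. We also use Onsager's smearing of charges [19], the large deviation method for log-gases [20], and the tree-graph inequality of [21, 22]. The new ingredients are a domination argument for the one-instanton action (Proposition 3), and an inequality showing that the instantons at both poles together cannot overcome the one-loop determinant (Lemmas 2 and 4).

## 2. New results on the complete partition function

### 2.1 The partition function

Let $\epsilon_1=b>0$ and $\epsilon_2=1/b$. Put $\eta=(b+b^{-1})/2$ and $\delta=|b-b^{-1}|/2$, so that $\eta^2-\delta^2=1$.

The masses $m_f$ are real, with $\sum_fm_f=0$. In the limit $N\to\infty$ we keep the measure $\nu=\frac1{2N}\sum_f\delta_{m_f}$ fixed. Its total mass is $\alpha=N_f/2N\in[0,1]$. We write $q=e^{-\kappa N+i\theta}$ with $\kappa$ fixed. For $\alpha=1$ one has $\kappa=8\pi^2/\lambda>0$. For $\alpha<1$ one has $|q|=\Lambda^{2N-N_f}$, and $\kappa$ may be any real number.

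We take the result of localisation [2, 3] as our starting point. With $\mathfrak a=\{a\in\mathbb R^N:\sum_ja_j=0\}$, and omitting $a$-independent factors, it reads
$$
Z=\int_{\mathfrak a}da\,e^{-H(a)}|\mathcal Z(a)|^2,\qquad
H=\kappa N\sum_ja_j^2+\sum_{i<j}W(a_i-a_j)+\sum_{j,f}h(a_j-m_f),\tag{2.1}
$$
where $e^{-W(x)}=\Upsilon_b(ix)\Upsilon_b(-ix)$ and $e^{h(x)}=\Upsilon_b(\eta+ix)$. For $t>0$ define
$$
s=e^{-\eta t},\qquad D=(1-e^{-bt})(1-e^{-t/b}),\qquad G=\frac{1+s^2}{D}=\frac{\cosh\eta t}{\cosh\eta t-\cosh\delta t}.
$$
All integrals over $t$ run from $0$ to $\infty$. The usual integral representation of $\Upsilon_b$ gives
$$
\begin{aligned}
W(x)&=\int\frac{dt}t\Big[2G\Big(\cos xt-\frac1{\cosh\eta t}\Big)+2(x^2-\eta^2)e^{-t}\Big],\\
h(x)&=\int\frac{dt}t\Big[\frac{G\,(1-\cos xt)}{\cosh\eta t}-x^2e^{-t}\Big].
\end{aligned}\tag{2.2}
$$
The functions $W(x)+2\log|x|$ and $h(x)$ are smooth, and $h(x)=-x^2\log|x|+O(x^2)$ at infinity. For $\alpha<1$ the normalisation (2.2) is the one obtained by decoupling heavy flavours.

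The instanton series $\mathcal Z=\sum_kq^k\mathcal Z_k$ is given by the contour integrals of [4]. For a function $z$ on $\mathbb R$ set
$$
\Xi[z]=\sum_{k\ge0}\frac1{k!}\int_{\mathbb R^k}d^k\phi\;\Delta(\phi)\prod_Iz(\phi_I),\qquad \Delta(\phi)=\prod_{I<J}e^{-v(\phi_I-\phi_J)},
$$
$$
e^{-v(x)}=\frac{x^2(x^2+4\eta^2)}{(x^2+b^2)(x^2+b^{-2})},\qquad U(\phi)=\frac{\prod_f(\phi-m_f)}{\prod_j\big((\phi-a_j)^2+\eta^2\big)}.
$$
Absorbing constant phases into $\theta$, one has, order by order in $q$,
$$
\mathcal Z=\lim_{B\to\infty}\Xi[zf_B],\qquad z=\frac\eta\pi\,qU,\qquad f_B(\phi)=(1-i\phi/B)^{-2}.\tag{2.3}
$$
The factor $f_B$ implements the standard prescription of closing the contours in the upper half-plane, which for generic parameters gives the sum over Young diagrams. It is needed only for $\alpha=1$, where $U\to1$ at infinity.

We denote normalised expectation values in (2.1) by $\langle\cdot\rangle$. The quantities obtained by setting $\mathcal Z=1$ are $Z_0$ and $\langle\cdot\rangle_0$.

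### 2.2 Statement of the results

The planar eigenvalue distribution $\rho$ of $Z_0$ is the minimiser, among probability measures of mean zero, of
$$
I(\mu)=\int(\kappa x^2+2h*\nu)\,d\mu+\frac12\iint W(x-y)\,d\mu(x)\,d\mu(y).
$$
It is constructed in Lemma 1. The action of one instanton in this background is
$$
S(\phi)=\kappa+\int\log\big((\phi-y)^2+\eta^2\big)d\rho(y)-2\int\log|\phi-m|\,d\nu(m),\qquad S_*=\inf_{\phi\in\mathbb R}S(\phi).\tag{2.4}
$$
We call a sequence of observables $O=O_N(a)$ *moderate* if $\log|O_N|\le\gamma_N(N^2+N|a|^2)$ with $\gamma_N\to0$.

**Theorem A.** *For all $b,\nu,\kappa$ as above, $S_*>0$. Let $\vartheta>0$ and let $O$ be moderate. There is $c>0$ such that the following holds for all sufficiently large $N$, uniformly in $\theta$.*

1. *The series $\mathcal Z(a)$ converges absolutely at every $a\in\mathfrak a$, and the integral $Z$ converges.*
2. *One has*
$$
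\Big|\frac Z{Z_0}-1\Big|\le e^{-N(S_*-\vartheta)},\qquad
\big|\langle O\rangle-\langle O\rangle_0\big|\le e^{-N(S_*-\vartheta)}\langle|O|\rangle_0+e^{-cN^2}.
$$

*The exponent cannot be improved in general. If $\alpha<1$, every mass has even multiplicity, and $\theta$ is fixed with $\cos\theta\ne0$, then $|Z/Z_0-1|=e^{-N(S_*+o(1))}$.*

The case of sharpness includes pure Yang-Mills theory. Our second result proves the numerical observation of [8] and extends it to ellipsoids.

**Theorem B.** *Let $\rho$ be the planar eigenvalue distribution of the zero-instanton $\mathcal N=2^*$ model, with any $b>0$, $\lambda>0$ and real mass $M$. Then*
$$
\inf_{\phi\in\mathbb R}\Big[\frac{8\pi^2}\lambda+\int\log\frac{(\phi-y)^2+\eta^2}{|(\phi-y)^2-M^2|}\,d\rho(y)\Big]>0 .
$$

## 3. The model without instantons

From now on $c$ and $C$ denote positive constants that are independent of $N$, $a$, $\theta$ and the instanton number. For a measure $\mu$ we write
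$$
\hat\mu(t)=\int e^{ixt}d\mu(x),\qquad L_\mu(w)=\int\log|w-y|\,d\mu(y).
$$
We will repeatedly use
$$
\log|x+ir|=\int\frac{dt}t\,\big(e^{-t}-e^{-rt}\cos xt\big),\qquad r\ge0.\tag{3.1}
$$
An important role is played by the even probability density
$$
p(x)=\frac{\cos\frac{\pi\delta}{2\eta}\,\cosh\frac{\pi x}{2\eta}}{\eta\,\big(\cosh\frac{\pi x}\eta+\cos\frac{\pi\delta}\eta\big)},\qquad
\hat p=\frac{\cosh\delta t}{\cosh\eta t}=1-\frac1G .
$$
It has variance $\eta^2-\delta^2=1$. Setting $\delta=0$ in these expressions gives the density $p_0$ with $\hat p_0=1/\cosh\eta t$. Both densities decay exponentially.

### 3.1 The equilibrium measure

Put $\beta=p_0*(\nu+(1-\alpha)\delta_0)$, a probability measure of mean zero, and
$$
V_0(x)=\kappa x^2-2(1-\alpha)h(x)\ge cx^2-C.
$$
For compactly supported $\mu$ of mean zero, inserting (2.2) gives
$$
I(\mu)=\int V_0\,d\mu+\int\frac{dt}t\,G\,|\hat\mu-\hat\beta|^2+\text{const}.\tag{3.2}
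$$
The terms containing the second moment of $\mu$ multiplied by $e^{-t}$ have cancelled. We use (3.2) to define $I$ on all probability measures with mean zero and finite second moment. There is no divergence at $t=0$, since $G\sim2/t^2$ and $\hat\mu-\hat\beta=O(t^2)$.

**Lemma 1.** *The functional $I$ has a unique minimiser $\rho$. Its support is compact, and $L_\rho$ is continuous on $\mathbb C$. There is an affine function $A$ such that*
$$
V=\kappa x^2+W*\rho+2h*\nu-A\tag{3.3}
$$
*is non-negative, vanishes on $\operatorname{supp}\rho$, and satisfies $V\ge cx^2-C$.*

*Proof.* The functional (3.2) is strictly convex, and it is lower semicontinuous by Fatou's lemma. Second moments are bounded on its sublevel sets, so these sets are tight and the mean passes to weak limits. Existence and uniqueness follow.

The derivative of $I$ at $\rho$ in the direction $\mu-\rho$ is $\int\tilde V\,d(\mu-\rho)$, where
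$$
\tilde V(x)=V_0(x)-2L_\rho(x)+2L_\beta(x)+2\operatorname{Re}\int\frac{dt}t(G-1)(\hat\rho-\hat\beta)(e^{-ixt}-1+ixt).
$$
The function $(G-1)(\hat\rho-\hat\beta)$ is bounded and decays exponentially. The last term is therefore smooth and $O(|x|)$, and $\tilde V\ge cx^2-C$.

Consider the infimum of $\int\tilde Vd\mu$ over probability measures of finite logarithmic energy with a prescribed mean. It is a finite convex function of the mean, and by minimality its value at mean zero is $\int\tilde Vd\rho$. Subtracting a supporting line at zero from $\tilde V$ gives a function $V$ with $\int Vd\rho=0$ and $\int Vd\mu\ge0$ for all these measures.

Take for $\mu$ normalised restrictions of Lebesgue measure and of $\rho$. This shows that $V\ge0$ almost everywhere and $V=0$ $\rho$-almost everywhere. Since $V\to\infty$, the support of $\rho$ is compact. Calculating the same derivative from the original formula for $I$ then gives (3.3).

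The potential $L_\rho(x)$ is the limit of its averages over small intervals centred at $x$, so $V\ge0$ everywhere. Lower semicontinuity gives $V=0$ on the whole support. The restriction of $L_\rho$ to the support is thus continuous. By the continuity principle [23, Section II.3], a potential with this property is continuous on $\mathbb C$. ∎

### 3.2 The cost of leaving equilibrium

Put $\rho_a=\frac1N\sum_j\delta_{a_j}$ and $\sigma=\rho_a-\rho$. The measure $\sigma$ has zero mass and zero mean, so the following quantities are finite:
$$
E(a)=\int Vd\rho_a+\int\frac{dt}t\,s\,|\hat\sigma|^2,\qquad
\mathcal Q(a)=N^2\int\frac{dt}t\,\frac{s^2}D\,|\hat\sigma|^2 .
$$
The first measures the distance from equilibrium. The second will bound what can be gained from the instantons at one pole.

**Lemma 2.** *One has $Z_0\ge e^{-N^2(I(\rho)+o(1))}$. Moreover, uniformly in $a\in\mathfrak a$,*
$$
H(a)-2\mathcal Q(a)\ge N^2\big(I(\rho)+E(a)-o(1)\big).\tag{3.4}
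$$

*Proof.* Let $\rho'$ be the convolution of $\rho$ with the uniform distribution on $[-r,r]$. By (3.2) and dominated convergence, $I(\rho')\to I(\rho)$ as $r\to0$. Sample $x_1,\dots,x_N$ independently from $\rho'$, and put $a_j=x_j-\frac1N\sum_ix_i$. For fixed $r$ the law of $a$ has density at most $e^{O(N)}$ on $\mathfrak a$, and the expectation of $H$ is $N^2(I(\rho')+o(1))$. Jensen's inequality gives the first claim.

For the second, put $r=1/N$ and
$$
W^r(x)=W(x)+2\log|x|-2\log|x+ir|\le W(x).
$$
Let $I^r$ be the functional $I$ with $W$ replaced by $W^r$. Restoring the diagonal terms gives $H\ge N^2I^r(\rho_a)-CN\log N$.

Since $L_\rho$ is continuous and $\rho$ has compact support, $W^r*\rho-W*\rho\to0$ uniformly on $\mathbb R$. Expanding the quadratic functional $I^r$ around $\rho$, and using (2.2) and (3.1), we find
$$
I^r(\rho_a)=I(\rho)+\int Vd\rho_a+\int\frac{dt}t\,(G-1+e^{-rt})\,|\hat\sigma|^2+o(1).
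$$
Now $e^{-rt}\ge s$, and
$$
G-1-\frac{2s^2}D=\frac{1-s^2-D}{D}=\frac{e^{-bt}+e^{-t/b}-2e^{-bt}e^{-t/b}}D\ge0 .
$$
This proves (3.4). ∎

## 4. A single instanton

We use the principle of domination [23, Theorem II.3.2]. Let $\mu,\mu'$ be finite positive measures with compact support. Suppose that $\mu$ has finite logarithmic energy and that its mass is at least that of $\mu'$. If $L_\mu+\text{const}\ge L_{\mu'}$ holds $\mu$-almost everywhere, then it holds on all of $\mathbb C$.

**Proposition 3.** *Let $\rho$ be a probability measure of finite logarithmic energy and $\nu$ a positive measure of mass $\alpha\le1$, both with compact support in $\mathbb R$. Assume $\kappa>0$ if $\alpha=1$. Suppose that the function (3.3) is non-negative almost everywhere and vanishes $\rho$-almost everywhere. Then the function (2.4) has a positive infimum.*

*Proof.* The operation $g\mapsto p*g-g$ annihilates affine functions, maps $x^2$ to $1$, and maps $\cos xt$ to $-G^{-1}\cos xt$. Applying it to (2.2) and comparing with (3.1) gives
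$$
p*W-W=2\log|x|,\qquad p*h-h=-p_0*\log|x| .
$$
With $\tilde\nu=p_0*\nu$ it follows that $p*V-V$ is the restriction to $\mathbb R$ of
$$
F(w)=\kappa+2L_\rho(w)-2L_{\tilde\nu}(w).
$$
Since $p*V\ge0$, we have $F\ge0$ $\rho$-almost everywhere.

Replace $\tilde\nu$ by its restriction to a large interval. This only increases $F$ on $\operatorname{supp}\rho$, because the discarded part is at distance greater than $1$. Apply the principle of domination, and then let the interval exhaust $\mathbb R$. We obtain $F\ge0$ on $\mathbb C$.

The function $F$ is harmonic in the upper half-plane. Along the line $\operatorname{Im}w=\eta$ it tends to $\kappa>0$ if $\alpha=1$, and to $+\infty$ if $\alpha<1$. By the minimum principle it is strictly positive in the upper half-plane, so its infimum on this line is positive.

Finally, (3.1) gives
$$
\int p_0(y)\log|x-y+i\eta|\,dy-\log|x|=\int\frac{dt}t\tanh(\eta t)\cos xt=\log\coth\frac{\pi|x|}{4\eta}>0 .
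$$
Hence $L_{\tilde\nu}(\phi+i\eta)\ge L_\nu(\phi)$, and $S(\phi)\ge F(\phi+i\eta)$. ∎

Together with Lemma 1 this proves that $S_*>0$.

*Proof of Theorem B.* The $\mathcal N=2^*$ distribution minimises $\kappa\int x^2d\mu+\frac12\iint W_M\,d\mu\,d\mu$, where $\kappa=8\pi^2/\lambda$ and
$$
W_M(x)=W(x)+h(x+M)+h(x-M)=\int\frac{dt}t\Big[2G\Big(1-\frac{\cos Mt}{\cosh\eta t}\Big)\cos xt-2(\eta^2+M^2)e^{-t}\Big].
$$
The coefficient of $\cos xt$ is positive and bounded, and $W_M+2\log|x|$ is smooth with at most logarithmic growth. As in Lemma 1, there is a unique minimiser $\rho$, and it has compact support. Up to a constant, $\kappa x^2+W_M*\rho$ is non-negative almost everywhere and vanishes $\rho$-almost everywhere. This function has the form (3.3) with $\nu=\frac12(\delta_M+\delta_{-M})*\rho$, which has mass one. Proposition 3 applies. ∎

## 5. Many instantons

Divide $\mathbb R$ into the cells $[l,l+1)$, $l\in\mathbb Z$. For a configuration $\phi$ of $k$ points, let $k_l$ be the number of points in cell $l$, and put $\phi!=\prod_lk_l!$.

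**Lemma 4.** *There is a constant $C_1$ such that, for all $N$, $k$, $a\in\mathfrak a$ and $\phi\in\mathbb R^k$,*
$$
\Delta(\phi)\le(C_1N)^k\,\phi!\,,\tag{5.1}
$$
$$
\Delta(\phi)\prod_I|z(\phi_I)|\le e^{\mathcal Q(a)}\big(C_1Ne^{-NS_*}\big)^k\,\phi!\,.\tag{5.2}
$$

*Proof.* For $0<r\le2$ define
$$
v_r(x)=\log\frac{(x^2+(b+r)^2)(x^2+(b^{-1}+r)^2)}{(x^2+r^2)(x^2+(2\eta+r)^2)}=2\int\frac{dt}t\,e^{-rt}D\cos xt .
$$
Comparing the four factors with those in $v$ shows that $v(x)\ge v_r(x)-Cr/(1+x^2)$. Also $v_r(0)\le2\log(1/r)+C$.

Give a point $\phi_I$ in cell $l$ the radius $r_I=1/(Nk_l)$, and put $\hat n(t)=\sum_Ie^{i\phi_It-r_It}$. Using $r=r_I+r_J$ for the pair $I,J$, we obtain
$$
\sum_{I<J}v(\phi_I-\phi_J)\ge\int\frac{dt}tD|\hat n|^2-\sum_I\log\frac1{r_I}-Ck-C\sum_{I,J}\frac{r_I}{1+(\phi_I-\phi_J)^2}.
$$
The radii in any one cell add up to at most $1$, so the last sum is at most $Ck$. Moreover, $\prod_Ir_I^{-1}\le(eN)^k\phi!$. Hence
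$$
\Delta(\phi)\le(CN)^k\,\phi!\,\exp\Big(-\int\frac{dt}tD|\hat n|^2\Big),\tag{5.3}
$$
which implies (5.1).

To include the eigenvalues, note that
$$
-\log|qU(\phi_I)|=NS(\phi_I)+2NL_\sigma(\phi_I+i\eta).\tag{5.4}
$$
Replacing $\eta$ by $\eta+r_I$ in the last term changes it by at most $4Nr_I/\eta\le4$. Summing over $I$ and using (3.1) gives
$$
-\sum_I\log|qU(\phi_I)|\ge kNS_*-4k-2N\int\frac{dt}t\,s\,|\hat n||\hat\sigma| .
$$
Combine this with (5.3) and with $D|\hat n|^2-2Ns|\hat n||\hat\sigma|\ge-N^2s^2|\hat\sigma|^2/D$. The result is (5.2). ∎

## 6. Summing over the instanton number

The bounds of Lemma 4 cannot simply be integrated over $\phi$, since for $\alpha=1$ instantons at infinity have non-zero weight. We will cancel their contribution by a cluster expansion. Because of the factor $\phi!$, the particles in this expansion will be the contents of whole cells.

### 6.1 The region far from the eigenvalues

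Let $R$ be the least integer above $C_2(|a|+\sqrt N)$, where $C_2$ is a large constant. Call $[-R,R)$ the near region and its complement the far region.

In the expansion of $\log(\phi^{2N-N_f}U)$ in powers of $1/\phi$, the linear term vanishes because $\sum a_j=\sum m_f=0$. The remainder is $O((|a|^2+N)/\phi^2)$. Therefore
$$
|\phi^{2N-N_f}U(\phi)-1|\le R^2/\phi^2\qquad\text{in the far region.}
$$
Put $z_\infty=\eta q/\pi$ if $\alpha=1$, and $z_\infty=0$ otherwise. In the first case $S_*\le S(\infty)=\kappa$. In the second case $R^{2(1-\alpha)}\ge e^{S_*-\kappa}$ for large $N$. In both cases, for large $N$,
$$
|z_\infty|\le Ce^{-NS_*},\qquad|z(\phi)-z_\infty|\le Ce^{-NS_*}R^2/\phi^2\quad\text{in the far region.}\tag{6.1}
$$

We also have, order by order in $q$,
$$
\Xi[z_\infty f_B]=1.\tag{6.2}
$$
Indeed, for $k\ge1$ the integral $\int\Delta(\phi)\prod_If_B(\phi_I+w)\,d^k\phi$ is holomorphic for $\operatorname{Im}w>-B$. It is invariant under real translations of $w$, and hence constant. It tends to zero as $w\to i\infty$, because $\Delta$ is bounded.

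### 6.2 The cluster expansion

**Lemma 5.** *There are constants $C_3,\xi_0>0$ with the following property for large $N$. Let $a\in\mathfrak a$, $\mathcal Q_0\ge0$ and $C_3Ne^{-NS_*}\le\xi\le\xi_0$. Suppose that every configuration satisfies*
$$
\Delta(\phi)\prod_I|z(\phi_I)|\le e^{\mathcal Q_0}\xi^k\,\phi!\,.\tag{6.3}
$$
*Then the limit (2.3) exists at each order, and for $1\le y\le\xi_0/\xi$,*
$$
\sum_{k\ge1}y^k|q^k\mathcal Z_k|\le e^{\mathcal Q_0}\big(e^{CRy\xi}-1\big).\tag{6.4}
$$

*Proof.* Choose $C_3$ so that (6.1) gives $C_1N|z_\infty|\le\xi/2$, and $C_1N|z-z_\infty|\le\xi R^2/2\phi^2$ in the far region. These inequalities and (6.3) are preserved under $(q,\xi)\to(yq,y\xi)$. It therefore suffices to treat $y=1$.

*Packets.* A packet $\omega$ is a non-empty configuration inside one cell. Let $|\omega|$ be its number of points, and let $d\omega$ be Lebesgue measure divided by $|\omega|!$, summed over cells and sizes. Its weight $w(\omega)$ is $\Delta(\omega)$ times the product of the activities of its points.

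Let $u(\omega,\omega')$ be the sum of $v(\phi-\phi')$ over $\phi\in\omega$ and $\phi'\in\omega'$. For two packets in the same cell, set $u=+\infty$ instead. Then $\Xi$ is the grand partition function of a gas of packets with weight $w$ and pair potential $u$. Put
$$
\Psi(\omega_0,\dots,\omega_n)=\sum_{\Gamma\text{ connected}}\ \prod_{ij\in\Gamma}(e^{-u_{ij}}-1),\qquad K=1-e^{-|u|},
$$
where $\Gamma$ runs over graphs on $\{0,\dots,n\}$.

*The tree-graph inequality.* The result of [21], in the form [22, Theorem 1], is as follows. Suppose that $b_i\ge0$, and that $\sum_{i<j,\ i,j\in X}u_{ij}\ge-\sum_{i\in X}b_i$ for every subset $X$ of the vertices. Then
$$
|\Psi|\le e^{\sum_ib_i}\sum_{\text{trees}}\ \prod_{ij}K_{ij}.
$$
Infinite values of $u_{ij}$ are covered by taking a limit. We use the choice $b_i=\log(\bar w_i/|w_i|)$, which gives the following version. If
$$
\prod_{i\in X}|w_i|\prod_{i<j,\ i,j\in X}e^{-u_{ij}}\le\prod_{i\in X}\bar w_i\qquad\text{for all }X,\tag{6.5}
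$$
then $|\Psi|\prod_i|w_i|\le\prod_i\bar w_i\sum_{\text{trees}}\prod K_{ij}$.

For the vertices $i\ge1$ we always take $\bar w(\omega)=\xi^{|\omega|}|\omega|!$. Their activities will be at most $\xi/(C_1N)$ in modulus. Thus (5.1) gives (6.5) whenever $0\notin X$.

*The sum over trees.* We have $K\le1$, and $|v(x)|\le C/x^2$ for $|x|\ge1$. For any configuration $\omega$ and any packet $\omega'$ in cell $l'$ it follows that
$$
K(\omega,\omega')\le C|\omega'|\sum_{\phi\in\omega}\frac1{1+(l(\phi)-l')^2},
$$
where $l(\phi)$ is the cell containing $\phi$. For small $\xi_0$ this implies
$$
\int d\omega'\,K(\omega,\omega')\,\bar w(\omega')\,e^{|\omega'|}\le C|\omega|\sum_{n\ge1}n(e\xi)^n\le|\omega| .
$$
The sum over trees rooted at $\omega_0$ is the exponential of the sum over a single branch. Induction on the depth of the trees, as in [24], therefore gives
$$
\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^nd\omega_i\,\bar w(\omega_i)\sum_{\text{trees}}\prod K_{ij}\le e^{|\omega_0|}.\tag{6.6}
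$$

*The near region.* Let $z'$ equal $z$ in the far region and zero in the near region. Treat the entire configuration in the near region as one vertex $\omega_0$. Separating its connected component from the rest of each graph gives the identity of power series
$$
\frac{\Xi[zf_B]}{\Xi[z'f_B]}=1+\int_{\omega_0\ne\emptyset}d\omega_0\,w(\omega_0)\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^nd\omega_i\,w(\omega_i)\;\Psi ,\tag{6.7}
$$
where $\omega_1,\dots,\omega_n$ are packets in the far region.

By (6.3) and $|f_B|\le1$, condition (6.5) holds with $\bar w_0=e^{\mathcal Q_0}\xi^{|\omega_0|}\omega_0!$. The near region consists of $2R$ cells. By (6.6), the series on the right of (6.7), without the term $1$, is absolutely bounded by
$$
e^{\mathcal Q_0}\big((1-e\xi)^{-2R}-1\big).
$$

*The far region.* Put $g=z'-z_\infty$ and $z_\tau=z_\infty+\tau g$ for $0\le\tau\le1$. Then $|z_\tau|\le\xi/(C_1N)$ everywhere, and $C_1N\int|g|\le4R\xi$. Let $w_\tau$ be the weight for the activity $z_\tau f_B$. By (6.2) and the expansion of $\log\Xi$ in connected graphs,
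$$
\log\Xi[z'f_B]=\int_0^1d\tau\int d\omega_0\,\partial_\tau w_\tau(\omega_0)\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^nd\omega_i\,w_\tau(\omega_i)\;\Psi .\tag{6.8}
$$
Here $\omega_0$ is a packet. By (5.1), condition (6.5) holds with
$$
\bar w_0=|\omega_0|!\;\xi^{|\omega_0|-1}\,C_1N\sum_{\phi\in\omega_0}|g(\phi)| .
$$
Thus (6.8) is absolutely bounded by $4R\xi\sum_{n\ge1}ne^n\xi^{n-1}\le CR\xi$.

*Conclusion.* All these majorants are independent of $B$, so the limit $B\to\infty$ exists by dominated convergence. A term with $k$ points is homogeneous of degree $k$ in $q$. The bounds therefore control the sums of the moduli of the terms of the two power series. Multiplying (6.7) by the exponential of (6.8) gives (6.4). ∎

## 7. The integral over the Coulomb branch

We can now prove Theorem A. Fix a small $\gamma\in(0,1]$ and put $\mathcal G=\{a\in\mathfrak a:E(a)\le\gamma\}$. Lemma 1 gives $|a|^2\le CN(1+E(a))$ for all $a\in\mathfrak a$.

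### 7.1 Close to equilibrium

On $\mathcal G$ we have $R\le C\sqrt N$ and $|\hat\sigma(t)|\le Ct^2$. Hölder's inequality gives, for all real $\phi$,
$$
|L_\sigma(\phi+i\eta)|\le\int\frac{dt}t\,s|\hat\sigma|\le C\int\frac{dt}t\,s\,t\,|\hat\sigma|^{1/2}\le C\gamma^{1/4}.\tag{7.1}
$$
By (5.4) and (5.1), condition (6.3) holds with $\mathcal Q_0=0$ and $\xi=CNe^{-N(S_*-C\gamma^{1/4})}$. For $\gamma$ small enough and $N$ large, Lemma 5 gives
$$
\big||\mathcal Z(a)|^2-1\big|\le e^{-N(S_*-\vartheta/2)}\qquad\text{on }\mathcal G.\tag{7.2}
$$

### 7.2 Far from equilibrium

For arbitrary $a$, (5.2) gives (6.3) with $\mathcal Q_0=\mathcal Q(a)$ and $\xi=CNe^{-NS_*}$. This $\xi$ is independent of $a$, and it is below $\xi_0$ for large $N$. Lemma 5 proves absolute convergence of the instanton series, together with
$$
|\mathcal Z(a)|\le\exp\big(\mathcal Q(a)+1+|a|^2\big).
$$
Combining this with (3.4), we find for moderate $O$ that
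$$
(1+|O|)(1+|\mathcal Z|^2)\,e^{-H}\le\exp\Big(-N^2\big[I(\rho)+E-o(1)(1+E)\big]\Big).
$$
Outside $\mathcal G$, and for large $N$, the square bracket is at least $I(\rho)+\gamma/4+E/4$. Furthermore, $N^2E/4\ge\sum_jV(a_j)\ge c|a|^2-CN$. Integrating and using the lower bound on $Z_0$ from Lemma 2 yields
$$
\frac1{Z_0}\int_{\mathfrak a\setminus\mathcal G}da\,(1+|O|)(1+|\mathcal Z|^2)\,e^{-H}\le e^{-\gamma N^2/5}.\tag{7.3}
$$

The bounds (7.2) and (7.3) show that $Z$ is finite, and that
$$
\Big\langle|O|\,\big||\mathcal Z|^2-1\big|\Big\rangle_0\le e^{-N(S_*-\vartheta/2)}\langle|O|\rangle_0+e^{-\gamma N^2/5}.
$$
Since $Z/Z_0=\langle|\mathcal Z|^2\rangle_0$ and $\langle O\rangle=\langle O|\mathcal Z|^2\rangle_0/\langle|\mathcal Z|^2\rangle_0$, assertions 1 and 2 follow.

### 7.3 The exponent is attained

Under the last hypotheses of Theorem A we have $U\ge0$ and $\mathcal Z_1=\frac\eta\pi\int U\,d\phi$. The function $S$ attains its minimum at a point where it is continuous. Integrating over a small interval around this point, and using (5.4) and (7.1), gives
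$$
|q|\mathcal Z_1\ge e^{-N(S_*+C\gamma^{1/4})}\qquad\text{on }\mathcal G
$$
for large $N$.

Taking $y=\xi_0/(R\xi)$ in (6.4), with $\xi$ as in Section 7.1, gives $\sum_{k\ge2}|q^k\mathcal Z_k|\le C(R\xi)^2$. Therefore
$$
|\mathcal Z|^2-1=2\cos\theta\,|q|\mathcal Z_1+O\big(N^3e^{-2N(S_*-C\gamma^{1/4})}\big)\qquad\text{on }\mathcal G.
$$
For small $\gamma$ the first term dominates and has constant sign. The complement of $\mathcal G$ is negligible by (7.3). Letting $\gamma\to0$ after $N\to\infty$ completes the proof. ∎

## 8. What do the results imply?

Lemma 2 and Theorem A show that $-N^{-2}\log Z\to I(\rho)$. The functions $\log Z$ and $\log Z_0$ also agree to all orders in $1/N$. Both mechanisms described in Section 1.1 are thus excluded, for all couplings, masses and ellipsoids considered here. In particular, the zero-instanton matrix models for pure Yang-Mills theory and supersymmetric QCD studied in [6–8] have the same planar limit as the complete partition function.

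A supersymmetric Wilson loop corresponds to the insertion of the character of $e^{2\pi b^{\pm1}a}$ in a representation with $n$ boxes. This character lies between $1$ and $N^ne^{Cn|a|}$. It is therefore moderate whenever $n=o(N^{3/2})$, which includes the symmetric and antisymmetric representations with $n\sim N$. For all these loops, omitting the instantons causes a relative error of at most $e^{-N(S_*-o(1))}$.

For $N_f=2N$, definitions of $\mathcal Z$ in the literature differ by a $U(1)$ factor $(1-q)^{O(N^2)}$. This does not affect the bounds, since $S_*\le\kappa$.

## 9. What remains open?

For the $\mathcal N=2^*$ theory we have proved only the one-instanton statement, Theorem B. Starting at two instantons, the adjoint hypermultiplet produces poles that prevent the correct contours from being placed on the real axis. The estimates of Section 5 then do not apply. Bifundamental matter presents the same obstacle. An all-instanton justification of the holographic tests mentioned in [1] therefore needs a further idea.

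Our constants depend on $\kappa$, $b$ and $\nu$. The results concern the limit $N\to\infty$ taken before any strong coupling or decompactification limit. They do not cover large $N$ at fixed Yang-Mills coupling, where instanton corrections are no longer exponentially small [11].
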